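\documentclass[aps,prd,amsmath,amssymb,nofootinbib]{revtex4}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bg}[1]{\mathring{#1}}
\newcommand{\te}{\tilde{\varepsilon}}
\newcommand{\Ks}{\not\!\!K}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\CS}{\mathrm{CS}}

\begin{document}

\title{SUSY Exactness of General Actions in 3D Off-Shell Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The curvature-squared invariants of 3D $\mc N=1$ off-shell supergravity are known to be SUSY exact up to gravitino mass terms.
We remove the mass terms by using the equivariant supercharge of the gravity path integral.
More generally, we show that every supersymmetric action of a 3D off-shell supergravity, with any number of derivatives, is exact up to a field-independent term fixed by its Chern-Simons couplings.
We require that the Killing vector of the background preserves a transverse one-form, and this condition cannot be dropped.
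The identity holds for arbitrary metric, fermions and ghosts.
We also show that the off-shell supersymmetric Riemannian fillings of a torus are the solid tori of the modular sum, and we evaluate the general action on torus-invariant configurations.
\end{abstract}

\maketitle

\section{Introduction}

An exact evaluation of the gravity path integral is a basic open problem.
In supersymmetric field theory the analogous problem is often solved by localization \cite{Pestun,KWY}.
One deforms the action by a term which is both SUSY exact and SUSY invariant, and sends its coefficient to infinity.
Iizuka and Tanaka \cite{IT} looked for such terms in 3D $\mc N=1$ supergravity.
They found that the $R^2$ and $R_{\mu\nu}^2$ invariants are exact up to gravitino mass terms, which spoil the invariance.
They asked whether these terms can be cancelled, why they are universal, what happens for $\mc N\geq2$, and whether supergravity localization produces the sum over the modular group.

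Two developments have taken place since then.
First, a supercharge for fluctuating supergravity was constructed from the BRST operator \cite{dWMR,JM}, and the topological structure of the BRST algebra was identified \cite{IR,FIR}.
Second, supergravity actions have been evaluated by equivariant localization in spacetime \cite{BGS,CDMZ,BGGS,GKRT,BGGPS}.
The second line of work includes higher-derivative terms, but it concerns bosonic supersymmetric configurations, as do the earlier non-renormalization theorems \cite{dWKZ,MR}.
In particular, \cite{BGGPS} expresses the on-shell action in odd dimensions through the Chern-Simons (CS) couplings, and conjectures that this persists with higher derivatives.
To deform a path integral one needs more, namely an identity on the whole space of fields.

In this note we prove such an identity for general actions in three dimensions.
The result is \eqref{main}, and its explicit form for the invariants of \cite{IT} is \eqref{exact1}.
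We then apply it to the sum over topologies.
We begin by recalling the theory and its supercharge.

\section{3D off-shell supergravity and its supercharge}

We use the conventions of \cite{ABRHST,IT}, see Appendix \ref{appA}.
The $\mc N=1$ multiplet $(e_\mu{}^a,\psi_\mu,S)$ transforms as
\begin{align}
\delta e_\mu{}^a=\tfrac12\bar\epsilon\gamma^a\psi_\mu,\qquad
\delta\psi_\mu=D_\mu(\hat\omega)\epsilon+\tfrac12S\gamma_\mu\epsilon,\qquad
\delta S=\tfrac14\bar\epsilon\gamma^{\mu\nu}\psi_{\mu\nu}(\Omega^-).
\end{align}
Here $D_{[\mu}(\hat\omega)e_{\nu]}{}^a=\frac14\bar\psi_\mu\gamma^a\psi_\nu$, $\Omega^{\pm ab}_\mu=\hat\omega_\mu{}^{ab}\pm S\varepsilon_\mu{}^{ab}$ and $\psi_{\mu\nu}(\Omega)=D_{[\mu}(\Omega)\psi_{\nu]}$.
A scalar multiplet $(\phi,\lambda,f)$, elementary or composite, obeys
\begin{align}
\delta\phi=\tfrac14\bar\epsilon\lambda,\qquad
\delta\lambda=\gamma^\mu\epsilon\big(\partial_\mu\phi-\tfrac14\bar\psi_\mu\lambda\big)-\tfrac14f\epsilon .
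\end{align}
It gives an invariant through the standard density formula \cite{Uematsu},
\begin{align}
L[\phi]=e\,(f-\bar\psi_\mu\gamma^\mu\lambda)-8\phi L_C,\qquad
L_C=e\,\big(S+\tfrac18\bar\psi_\mu\gamma^{\mu\nu}\psi_\nu\big).
\label{density}
\end{align}

In the path integral the SUSY parameter is replaced by a commuting ghost $\zeta$, which is itself a field.
Put $\epsilon=\alpha\zeta$ and $\delta=\alpha Q$ with an anticommuting constant $\alpha$, and let
\begin{align}
Q\zeta=K^\mu\psi_\mu,\qquad K^\mu=\tfrac14\bar\zeta\gamma^\mu\zeta .
\end{align}
Off-shell closure then takes the form \cite{IR}
\begin{align}
QK^\mu=0,\qquad Q^2=\mc L_K+\delta_\Lambda,\qquad Q\Lambda=0,\qquad \Lambda=\iota_KA+\sigma .
\label{alg}
\end{align}
Here $A$ is the connection of the gauge group $G$, which includes the Lorentz group.
A gauge transformation acts as $\delta_\Lambda A_\mu=-D_\mu\Lambda$, and $\sigma$ is covariant and quadratic in $\zeta$.
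For pure $\mc N=1$ supergravity, $A=\Omega^+$ and $\sigma=0$.

By an \textit{off-shell supergravity} we mean any theory with finitely many fields and a local covariant $Q$ which raises the degree in $\zeta$ by one and satisfies \eqref{alg} without field equations.
For extended supersymmetry, $\zeta$ stands for all the SUSY ghosts.
Matter multiplets are allowed, and so is Euclidean signature with complex fields.
The $\mc N=2$ theories of \cite{KLRST} are further examples.

Now choose a background, that is, a bosonic configuration with a spinor $\bg\zeta$ on which $Q$ of every fermion vanishes.
It need not solve any field equation.
We denote background values by a circle and write $k=\bg K$.
Let $\xi^\mu$ and $\Xi$ be the anticommuting ghosts for diffeomorphisms and for $G$.
In terms of the total fields, the supercharge of \cite{dWMR} is
\begin{align}
\mc Q&=Q+\mc L_\xi-\delta_\Xi\quad\text{on the supergravity fields and on }\zeta,\notag\\
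\mc Q\xi^\mu&=\xi^\nu\partial_\nu\xi^\mu-K^\mu+k^\mu,\qquad
\mc Q\Xi=\xi^\nu\partial_\nu\Xi-\Xi^2+\Lambda-\bg\Lambda .
\label{Qeq}
\end{align}
Background quantities are inert, and $\mc Q^2$ is the bosonic symmetry generated by $(k,\bg\Lambda)$.

We make one assumption on the background: there is a one-form $\eta$ with
\begin{align}
\iota_k\eta=1,\qquad \mc L_k\eta=0 .
\label{eta}
\end{align}
This holds whenever $k$ has no zeros and belongs to the (complexified) Lie algebra of a compact torus acting on spacetime $M$.
Indeed, one can take $\eta=\bar k^\flat/|k|^2$ in any invariant Riemannian metric.
It also holds with $\eta=\dd v$ if $k=\partial_v$.
For $\mc N=1$, a nonzero $\bg\zeta$ is parallel with respect to $\Omega^-$, so $k$ never has zeros.

\section{SUSY exact terms for $\mc N=1$}

Let $\lambda_S=\gamma^{\mu\nu}\psi_{\mu\nu}(\Omega^-)$ and $\chi^{ab}=\psi^{ab}(\Omega^-)$.
The relations found in \cite{IT} are
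\begin{align}
\delta(e\bar\lambda_S\delta\lambda_S)=(\bar\epsilon\epsilon)\big(L_{R^2}-\tfrac14L_C\bar\lambda_S\lambda_S\big),\qquad
\delta(e\bar\chi\delta\chi)=(\bar\epsilon\epsilon)\big(-\tfrac18L_{R_{\mu\nu}^2}-\tfrac14L_C\bar\chi\chi\big).
\label{ITrel}
\end{align}
Their origin is simple.
With $\bar\epsilon\gamma^\mu\epsilon=0$ and the Fierz identity \eqref{fierzA}, any scalar multiplet satisfies
\begin{align}
\delta(e\,\delta\phi)=\tfrac1{16}(\bar\epsilon\epsilon)\,e\,(\bar\psi_\mu\gamma^\mu\lambda-f)
=-\tfrac1{16}(\bar\epsilon\epsilon)\big(L[\phi]+8\phi L_C\big).
\label{univ}
\end{align}
Thus this construction always misses the last term of \eqref{density}, which explains why the mass parameter is always $L_C$.
Comparing \eqref{ITrel} with \eqref{univ}, and substituting the multiplets of $S$ \cite{ABRHST} and of $1$ into \eqref{density}, we have
\begin{align}
L_{R^2}=-\tfrac1{32}L[\bar\lambda_S\lambda_S],\qquad
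L_{R_{\mu\nu}^2}=\tfrac14L[\bar\chi\chi],\qquad
L_{EH}=L[S],\qquad L_C=-\tfrac18L[1].
\label{four}
\end{align}

The missing piece is supplied by a term with an explicit gravitino. Define
\begin{align}
J^\mu=e\,\big(\bar\zeta\gamma^\mu\lambda+2\phi\,\bar\zeta\gamma^{\mu\nu}\psi_\nu\big).
\label{Jmu}
\end{align}
To all orders in the fermions it satisfies
\begin{align}
QJ^\mu=-K^\mu L[\phi]+4\,\partial_\nu\big(\te^{\mu\nu\rho}\phi K_\rho\big),
\label{QJ}
\end{align}
where $\te$ is the constant Levi-Civita symbol.
The right-hand side contains the complete invariant, with no mass term.
Writing $\eta\wedge\dd\eta=h\,\dd^3x$, we obtain
\begin{align}
L[\phi]&=\mc QV[\phi]+\text{total derivative},\label{exact1}\\
V[\phi]&=\eta_\mu\big(\xi^\mu L[\phi]-J^\mu\big)
+h\Big(\tfrac16\te_{\mu\nu\rho}\xi^\mu\xi^\nu\xi^\rho L[\phi]
-\tfrac12\te_{\mu\nu\rho}J^\mu\xi^\nu\xi^\rho-4\phi K_\mu\xi^\mu\Big),
\label{V1}
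\end{align}
and $\mc Q^2V[\phi]$ is a total derivative.
The proof is in Appendix \ref{appB}.
Hence all four Lagrangians in \eqref{four}, including the Einstein-Hilbert and cosmological terms, are both exact and invariant.

The assumption \eqref{eta} cannot be dropped.
Take a compact quotient $M=\Gamma\backslash SL(2,\mathbb R)$ of AdS$_3$.
In the left-invariant frame, $D_\mu=\partial_\mu-\frac12S\gamma_\mu$ for a constant $S\neq0$, so any constant $\bg\zeta$ defines a background.
The vector $k$ generates the horocycle flow.
Every $\mc Q$-exact functional vanishes on the background, whereas $\int L_C=S\,{\rm Vol}(M)\neq0$.
So $L_C$ is not exact there.

\section{SUSY exactness of general actions}

We now turn to an arbitrary off-shell supergravity.
By an action we mean the integral of a three-form
\begin{align}
L=\CS(A;\bg A)+L_0,\qquad
\CS(A;\bg A)=2\int_0^1\dd s\,P(A-\bg A,F_s).
\label{Lgen}
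\end{align}
Here $L_0$ is any covariant, gauge-invariant local three-form built from the fields and finitely many of their derivatives.
$P$ is an invariant symmetric bilinear form on the Lie algebra of $G$, and $F_s$ is the curvature of $\bg A+s(A-\bg A)$.
Up to a total derivative, $\CS(A;\bg A)$ is $\CS(A)-\CS(\bg A)$ with $\CS(A)=P(A,\dd A+\frac23A^2)$.
Thus $P$ collects the gauge and gravitational CS couplings.
We assume that $\int L$ is invariant under SUSY transformations of compact support.
No superspace or tensor calculus formula for $L$ is assumed.

Our main result is the following.
\textit{For every such $L$ and every background satisfying \eqref{eta}, there are globally defined local forms $V$ and $W$, polynomial in the ghosts and linear in the couplings of $L$, such that}
\begin{align}
L&=L_*+\mc QV+\dd W,\qquad \mc Q^2V=\dd\,\iota_kV,\label{main}\\
L_*&=2\,\eta\,P(\bg\sigma,\bg F)+\eta\,\dd\eta\,P(\bg\sigma,\bg\sigma).\label{Lstar}
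\end{align}
The identity holds for all values of the fields and ghosts.
The term $L_*$ depends only on the background and on $P$.
The proof, given in Appendix \ref{appC}, constructs $V$ and $W$ by a finite algorithm.

Let us spell out three cases.

(i) If $P=0$, the Lagrangian is exact. This covers all covariant higher-derivative invariants, for every $\mc N$.

(ii) In pure $\mc N=1$ supergravity $\sigma=0$, so $L_*=0$ for every action, including topologically massive supergravity.
The subtracted form $\CS(\bg A)$ also vanishes in a $k$-invariant frame, see Appendix \ref{appD}.

(iii) In general, on a closed $M$, restoring $\CS(\bg A)$ turns the constant into $\int\CS(\bg A+\eta\bg\sigma)$.
This combination is familiar from the localization of CS theory on a fixed geometry \cite{BW,Kallen}.
It can be nonzero: for an $\mc N=2$ vector multiplet on the round sphere it is the Gaussian term of the matrix model of \cite{KWY}.
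In pure $\mc N=(2,0)$ supergravity the gauge algebra is the Lorentz algebra plus $\mathfrak u(1)^2$.
Hence at most four of the infinitely many couplings survive modulo exact terms.

\section{Toward gravity localization}

Let $M$ be closed, or let the fluctuations vanish near $\partial M$.
Then \eqref{main} says that the action $I=\int L$ obeys
\begin{align}
I=\bg I+\mc Q\int V,\qquad \mc Q^2\int V=0 .
\label{Iexact}
\end{align}
Consider the deformed path integral over all fields and ghosts $X$,
\begin{align}
Z(t)=\int\mc DX\;\exp\Big(iI+iI_{\rm gf}+it\,\mc Q\!\int V'\Big),
\end{align}
where $I_{\rm gf}$ is the $\mc Q$-exact gauge-fixing term of \cite{dWMR}.
One may now take $\mc QV'$ to be $L_{R^2}$ or $L_{R_{\mu\nu}^2}$ itself.
The insertion of $\delta(L_C)$ tried in \cite{IT}, with its anomalous Jacobian, is not needed.

As in any localization argument, we assume here that the measure and the treatment of zero modes are $\mc Q$-invariant, and that infinity in field space does not contribute.
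Then $Z(t)$ is independent of $t$.
By \eqref{Iexact}, the same argument applies to every coupling $g$ in $I$:
\begin{align}
\partial_g\big(e^{-i\bg I}Z\big)=0 .
\label{nonren}
\end{align}
So at fixed $(k,\bg\Lambda)$ the whole dependence on the couplings is classical.

With the localizing term of \cite{dWMR}, the integral reduces to the fixed points of $\mc Q$.
These are the off-shell supersymmetric configurations with $K=k$ and $\Lambda=\bg\Lambda$.
We can determine which manifolds carry them in two cases.
The statements below are classical, and do not depend on the assumptions about the measure.

\textit{A closed, connected, oriented manifold carries a Lorentzian $\mc N=1$ background with $k\neq0$ and \eqref{eta} if and only if it is a principal circle bundle over $T^2$.}
The proof is in Appendix \ref{appD}.

The second case is the one relevant to the elliptic genus, for example in Euclidean $\mc N=(2,0)$ supergravity.
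Let $M$ be compact, connected and oriented, with boundary a torus.
Use coordinates $x,y$ of period $2\pi$ on the boundary, and let $z=x+\tau y$ with ${\rm Im}\,\tau>0$.
The supercharge should square to a translation in $\bar z$, so we impose
\begin{align}
k|_{\partial M}=\partial_y-\tau\partial_x .
\label{kbdy}
\end{align}
We take the metric to be real and Riemannian. The other fields may be complex.

\textit{If $M$ carries a supersymmetric configuration with \eqref{kbdy}, then $M$ is a solid torus, and the boundary translations extend to a $T^2$ isometry.}
One primitive vector $d\,\partial_x+c\,\partial_y$ vanishes on the core, so the fillings are labelled by coprime $\pm(c,d)$.
This is also proved in Appendix \ref{appD}, without field equations.
The restriction to solid tori, which was an assumption in \cite{ITT}, therefore follows here from supersymmetry.

Suppose further that the $T^2$ action lifts to the gauge bundle and preserves $A$ and $\sigma$.
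Choose a $T^2$-invariant gauge in which the radial component of $A$ vanishes.
In this gauge $u=\iota_kA+\sigma$ is constant.
The component of $A$ along the shrinking cycle tends at the core to an element $n$ with $e^{2\pi n}=1$.
Let $ad-bc=1$, and define the CS term with respect to this gauge at the boundary.
Then the action $\int(\CS(A)+L_0)$ equals
\begin{align}
I=I_\partial-4\pi^2\left[P(n,n)\,\frac{a\tau+b}{c\tau+d}+\frac{2P(n,u)}{c\tau+d}-\frac{c\,P(u,u)}{c\tau+d}\right],
\label{farey}
\end{align}
as shown in Appendix \ref{appE}.
Here $I_\partial$ is a local functional of the fields at the boundary, and it is the same functional for every filling.
The bracket is the exponent of the Poincar\'e series of a Jacobi form.
It is known from the Farey tail \cite{DMMV,KL}, where it is evaluated on classical solutions; see \cite{MN} for a related off-shell configuration in five dimensions.
Equation \eqref{farey} holds for all the off-shell configurations above and for every higher-derivative action.

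\section{Conclusion, discussion, and future work}

We have shown that the gravitino mass terms of \cite{IT} are not an obstruction to localization.
On a background satisfying \eqref{eta}, every supersymmetric action \eqref{Lgen} is $\mc Q$-exact up to the CS constant \eqref{Lstar}.
We close with three comments.

First, the failure in \cite{IT} had two sources.
The SUSY parameter was held fixed, so that $\delta^2$ was not a bosonic symmetry.
In addition, the primitive $e\,\delta\phi$ had no counterpart of the gravitino term in \eqref{Jmu}.
The supercharge \eqref{Qeq} cures the first problem and \eqref{QJ} cures the second.

Second, the key step in the general proof is \eqref{descent}.
On a bosonic supersymmetric configuration it reduces to Eq.~(3) of \cite{BGGPS}, which is conjectured there for higher-derivative theories.
We therefore obtain that relation for 3D off-shell supergravities, as the restriction of an identity valid on all fields.
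For $P=0$ the proof carries over to other dimensions, away from the zeros of $k$.

Third, we have not computed the partition function.
Equation \eqref{nonren} rests on the stated assumptions about the measure, and it does not cover boundary gravitons, which do not vanish near $\partial M$.
For the modular sum we have determined the allowed topologies and their classical weights.
What remains is the one-loop determinant with Brown-Henneaux boundary conditions, together with the treatment of $n$ and $u$ that these conditions dictate.
It would be interesting to compare the outcome with the CS computation of \cite{ITT}.

\appendix

\section{Spinor and form notations}\label{appA}

The gamma matrices are real, $\bar\psi=\psi^Ti\gamma^0$, and
\begin{align}
\gamma^{abc}=\varepsilon^{abc},\qquad\gamma^{ab}=\varepsilon^{abc}\gamma_c,\qquad
\varepsilon^{012}=-1,\qquad\varepsilon^{abc}\varepsilon_{abd}=-2\delta^c_d .
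\end{align}
We write $\te^{\mu\nu\rho}=e\,\varepsilon^{\mu\nu\rho}$ and $\te_{\mu\nu\rho}=e^{-1}\varepsilon_{\mu\nu\rho}$.
Anticommuting spinors satisfy
\begin{align}
\bar\psi\chi=\bar\chi\psi,\qquad\bar\psi\gamma^a\chi=-\bar\chi\gamma^a\psi,\qquad
(\bar\psi\epsilon)(\bar\epsilon\chi)=-\tfrac12(\bar\epsilon\epsilon)(\bar\psi\chi).
\label{fierzA}
\end{align}
For the commuting spinor $\zeta$ we have instead
\begin{align}
\bar\zeta\zeta=0,\qquad\bar\zeta\gamma^a\chi=\bar\chi\gamma^a\zeta,\qquad
\zeta\bar\zeta=2\Ks,\qquad\bar\zeta\Ks=0,\qquad K^\mu K_\mu=0 .
\label{fierzC}
\end{align}
In Lorentzian signature we choose the constant phase of $\zeta$ so that $K$ is real.

The differentials $\dd x^\mu$ anticommute with $Q$, $\mc Q$ and all anticommuting fields, and wedge products are implicit.
We set $\iota_\mu=\partial/\partial(\dd x^\mu)$ and $\vol=\dd x^0\dd x^1\dd x^2$.
A subscript $p$ denotes the $p$-form part.
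The map $e^{\iota_\xi}$ is the substitution $\dd x\to\dd x+\xi$, and $\mc L_\xi=[\iota_\xi,\dd]$.
Finally,
\begin{align}
\Delta=Q+\dd-\iota_K,\qquad \mc D=\mc Q+\dd-\iota_k .
\end{align}
By \eqref{alg}, $\Delta^2=0$ on gauge-invariant forms built from the fields and $\zeta$.

\section{Proof of \eqref{QJ} and \eqref{exact1}}\label{appB}

Write $J^\mu=e\bar\zeta\gamma^\mu\lambda+\phi j^\mu$, where
$j^\mu=2e\bar\zeta\gamma^{\mu\nu}\psi_\nu=4\te^{\mu\nu\rho}e_{\rho a}Qe_\nu{}^a$.
We use \eqref{fierzC} throughout.
The variation of $e\,e_a{}^\mu$ contributes
\begin{align}
\tfrac e2\big[(\bar\zeta\gamma^\nu\psi_\nu)(\bar\zeta\gamma^\mu\lambda)-(\bar\zeta\gamma^\mu\psi_\nu)(\bar\zeta\gamma^\nu\lambda)\big]
=2\te^{\mu\nu\rho}K_\rho\bar\psi_\nu\lambda .
\end{align}
Adding the variations of $\zeta$ and $\lambda$, we get
\begin{align}
Q(e\bar\zeta\gamma^\mu\lambda)=\te^{\mu\nu\rho}K_\rho\big(\bar\psi_\nu\lambda+4\partial_\nu\phi\big)+eK^\nu\bar\psi_\nu\gamma^\mu\lambda-eK^\mu f .
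\label{B1}
\end{align}
Next,
\begin{align}
(Q\phi)j^\mu=-e\bar\psi_\nu\gamma^{\mu\nu}\Ks\lambda
=-\te^{\mu\nu\rho}K_\rho\bar\psi_\nu\lambda-eK^\nu\bar\psi_\nu\gamma^\mu\lambda+eK^\mu\bar\psi_\nu\gamma^\nu\lambda .
\label{B2}
\end{align}
For $Qj^\mu$ we need
\begin{align}
Qe_{\rho a}\,Qe_\nu{}^a=\tfrac12\bar\psi_\nu\Ks\psi_\rho,\qquad
Q^2e_\nu{}^a=D_\nu(\hat\omega)K^a+\tfrac12K^\sigma\bar\psi_\sigma\gamma^a\psi_\nu+S\varepsilon^a{}_{\nu\sigma}K^\sigma .
\end{align}
The torsion constraint gives
$\te^{\mu\nu\rho}e_{\rho a}D_\nu K^a=\partial_\nu(\te^{\mu\nu\rho}K_\rho)-\frac14\te^{\mu\nu\rho}\bar\psi_\nu\Ks\psi_\rho$. Therefore
\begin{align}
Qj^\mu=4\partial_\nu(\te^{\mu\nu\rho}K_\rho)+8eSK^\mu+\te^{\mu\nu\rho}K^\sigma Y_{\nu\rho\sigma},\qquad
Y_{\nu\rho\sigma}=\bar\psi_\nu\gamma_\sigma\psi_\rho+\bar\psi_\rho\gamma_\nu\psi_\sigma+\bar\psi_\sigma\gamma_\rho\psi_\nu .
\end{align}
The tensor $Y$ is totally antisymmetric, so $Y_{\nu\rho\sigma}=-\frac12\varepsilon_{\nu\rho\sigma}\bar\psi_\kappa\gamma^{\kappa\tau}\psi_\tau$. This gives
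\begin{align}
Qj^\mu=4\partial_\nu(\te^{\mu\nu\rho}K_\rho)+8K^\mu L_C .
\label{B3}
\end{align}
The sum of \eqref{B1}, \eqref{B2} and $\phi$ times \eqref{B3} is \eqref{QJ}.

We need two more relations:
\begin{align}
4\te^{\mu\nu\rho}Q(\phi K_\rho)=K^\nu J^\mu-K^\mu J^\nu,\qquad QL[\phi]=-\partial_\mu J^\mu .
\label{B4}
\end{align}
In the first one, the terms with $\lambda$ agree because $\bar\zeta\Ks\gamma^{\mu\nu}\lambda=0$.
The terms with $\phi$ agree because $QK_\rho=\frac12K^\sigma\bar\zeta\gamma_\rho\psi_\sigma$ and
$\bar\zeta(K^\sigma\gamma^{\mu\nu}+K^\mu\gamma^{\nu\sigma}+K^\nu\gamma^{\sigma\mu})=\varepsilon^{\mu\nu\sigma}\bar\zeta\Ks=0$.
For the second one, apply $Q$ to \eqref{QJ} and use
$Q^2J^\mu=\mc L_KJ^\mu=\partial_\nu(K^\nu J^\mu-K^\mu J^\nu)+K^\mu\partial_\nu J^\nu$.
This gives $K^\mu(QL[\phi]+\partial_\nu J^\nu)=0$ for all $\zeta$, as required.

Equations \eqref{QJ}, \eqref{B4} and $K^\mu K_\mu=0$ are the four components of
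\begin{align}
\Delta J=0,\qquad J=L[\phi]\,\vol-J^\mu\iota_\mu\vol-4\phi K_\mu\dd x^\mu .
\label{polyJ}
\end{align}
We pass from $\Delta$ to $\mc D$ by the substitution $\dd x\to\dd x+\xi$, as is customary in gravitational BRST cohomology \cite{Brandt}:
\begin{align}
\mc D\,e^{\iota_\xi}=e^{\iota_\xi}\big(\mc Q-\mc L_\xi+\dd-\iota_K\big).
\label{conj}
\end{align}
It suffices to check this on generators.
On a function $\varphi$ both sides give $\mc Q\varphi+\dd\varphi$.
On $\dd x^\mu$ both sides give $(\dd x^\nu+\xi^\nu)\partial_\nu\xi^\mu-K^\mu$, by \eqref{Qeq}.
On gauge-invariant forms built from the fields and $\zeta$, the bracket in \eqref{conj} is $\Delta$.
Hence $\mc J=e^{\iota_\xi}J$ satisfies $\mc D\mc J=0$.

Finally we use the homotopy of equivariant localization \cite{BV,AB}.
By \eqref{eta}, $\mc D\eta=\dd\eta-1$ and $\mc D\,\dd\eta=0$. Thus
\begin{align}
\Theta=-\eta-\eta\,\dd\eta\quad\text{satisfies}\quad\mc D\Theta=1,\qquad
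\mc J=\mc D(\Theta\mc J)+\Theta\,\mc D\mc J ,
\label{homotopy}
\end{align}
where the last identity holds for any $\mc J$.
In our case its three-form part is
$L[\phi]\vol=\mc Q(\Theta\mc J)_3+\dd(\Theta\mc J)_2$.
Inserting \eqref{polyJ} gives $(\Theta\mc J)_3=-\eta\mc J_2-\eta\,\dd\eta\,\mc J_0=V[\phi]\vol$, which proves \eqref{exact1}.
Moreover $\mc D^2(\Theta\mc J)=0$ and $\mc D^2=\mc Q^2-\mc L_k$, so $\mc Q^2V[\phi]=\partial_\mu(k^\mu V[\phi])$.

\section{Proof of \eqref{main}}\label{appC}

\textit{Step 1.}
We use the following form of Wald's lemma \cite{Wald}.
Let $X$ be a covariant, gauge-invariant local $p$-form with $p<3$, homogeneous of degree $m\geq1$ in $\zeta$ and its derivatives.
If $\dd X=0$ identically, then $X=\dd Y$ for a form $Y$ of the same kind. For $p=0$ this means $X=0$.

To see this, linearize $X$ in $\zeta$ along an arbitrary spinor $\upsilon$.
The result $X'$ is closed.
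Expand it in symmetrized covariant derivatives of $\upsilon$, and let $w(q)$ be the symbol of the highest order $N$.
Closure implies $q\wedge w=0$.
The operator $H=\iota_\mu\,\partial/\partial q_\mu$ satisfies
\begin{align}
H(q\wedge w)+q\wedge Hw=(N+3-p)\,w .
\end{align}
If $N=0$ or $p=0$, this gives $w=0$.
Otherwise, subtracting $\dd$ of the covariant form with symbol $Hw/(N+3-p)$ lowers $N$.
By induction $X'$ is covariantly exact.
Setting $\upsilon=\zeta$ and dividing by $m$ proves the lemma.

\textit{Step 2.}
Following \cite{IR}, put $\Psi=QA$ and $\mathbb F=F+\Psi+\sigma$.
The algebra \eqref{alg} gives
$QF=-\dd_A\Psi$, $Q\Psi=\iota_KF-\dd_A\sigma$ and $Q\sigma=\iota_K\Psi$.
Hence $\Delta\mathbb F+[A,\mathbb F]=0$ and $\Delta P(\mathbb F,\mathbb F)=0$.
We claim that there is a covariant, gauge-invariant $J=J_3+J_2+J_1+J_0$, with $J_3=L_0$ and $J_p$ of degree $3-p$ in $\zeta$, such that
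\begin{align}
\Delta J=-P(\mathbb F,\mathbb F).
\label{descent}
\end{align}
The three-form $QL_0+2P(F,\Psi)$ is covariant and linear in $\zeta$.
By the invariance of the action, its integral vanishes for all $\zeta$ of compact support.
Covariant integration by parts therefore writes it as $-\dd J_2$.
Now suppose that $J_3,\dots,J_p$ have been chosen so that
\begin{align}
X=\Delta(J_3+\dots+J_p)+P(\mathbb F,\mathbb F)
\end{align}
has no component of form degree above $p$.
Since $\Delta X=0$, we have $\dd X_p=0$.
The form $X_p$ has degree $4-p\geq1$ in $\zeta$.
Step 1 then gives $X_p=-\dd J_{p-1}$ for $p=2,1$, and $X_0=0$ at the last stage.
This proves \eqref{descent}.

\textit{Step 3.}
Let $\mathbb A=e^{\iota_\xi}(A+\Xi)$ and $\mathbb F_1=e^{\iota_\xi}\mathbb F$.
We have $(\mc Q-\mc L_\xi)A=\Psi-\dd_A\Xi$ and $(\mc Q-\mc L_\xi)\Xi=-\Xi^2+\Lambda-\bg\Lambda$.
Using \eqref{conj}, we find
\begin{align}
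\mc D\mathbb A+\mathbb A^2+\bg\Lambda=\mathbb F_1,\qquad
\mc D\mathbb F_1+[\mathbb A,\mathbb F_1]=0 .
\end{align}
These two equations imply $\mc D^2\mathbb A=-\dd\bg\Lambda-[\mathbb A,\bg\Lambda]$.
The background connection obeys the same equation, because $\mc D^2\bg A=-\mc L_k\bg A$ and $\mc L_k\bg A=\dd_{\bg A}\bg\Lambda$.
So does $\mathbb A_s=\bg A+s(\mathbb A-\bg A)$.
Consequently
\begin{align}
\mathbb F_s=\mc D\mathbb A_s+\mathbb A_s^2+\bg\Lambda\quad\text{satisfies}\quad
\mc D\mathbb F_s+[\mathbb A_s,\mathbb F_s]=0,\qquad \mathbb F_0=\bg F+\bg\sigma .
\end{align}
Since $\partial_s\mathbb F_s=\mc D(\mathbb A-\bg A)+[\mathbb A_s,\mathbb A-\bg A]$, the usual transgression formula follows:
\begin{align}
T=2\int_0^1\dd s\,P(\mathbb A-\bg A,\mathbb F_s),\qquad
\mc DT=P(\mathbb F_1,\mathbb F_1)-P(\mathbb F_0,\mathbb F_0).
\label{trans}
\end{align}
The form $T$ is globally defined, and $T_3=\CS(A;\bg A)$.

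\textit{Step 4.}
Put $\mc J=e^{\iota_\xi}J+T$, so that $\mc J_3=L$.
By \eqref{conj}, \eqref{descent} and \eqref{trans},
\begin{align}
\mc D\mc J=-P(\mathbb F_0,\mathbb F_0),
\end{align}
which is independent of the fields.
The three-form part of \eqref{homotopy} is now the first equation of \eqref{main}, with
\begin{align}
V=(\Theta\mc J)_3,\qquad W=(\Theta\mc J)_2=-\eta\mc J_1,\qquad L_*=-\big(\Theta P(\mathbb F_0,\mathbb F_0)\big)_3 .
\end{align}
The last expression equals \eqref{Lstar}.
Finally, $\mc D^2(\Theta\mc J)=\mc D\big(\mc J+\Theta P(\mathbb F_0,\mathbb F_0)\big)=0$, which gives $\mc Q^2V=\dd\iota_kV$.

\section{Proof of the statements on topology}\label{appD}

On a supersymmetric configuration $Q^2g_{\mu\nu}=0$, so $k$ is a Killing vector by \eqref{alg}.

\textit{The $\mc N=1$ case.}
Here $k$ is real and null, and we may take $\eta$ real.
The one-form $m=*(\eta\wedge k^\flat)$ has unit norm and is orthogonal to $\eta$ and $k^\flat$.
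Thus $(\eta,k^\flat,m)$ is a $k$-invariant coframe.

Orthonormalizing it gives a $k$-invariant dreibein.
In this frame $Q^2e_\mu{}^a=0$ implies $\bg\Lambda=0$.
Then $\iota_k\bg A=0$ and $\mc L_k\bg A=0$, so $\iota_k\CS(\bg A)=0$.
Since $k$ has no zeros, $\CS(\bg A)=0$, as stated in case (ii).

Let $M$ be closed.
The flow of $k$ preserves the Riemannian metric $\eta^2+(k^\flat)^2+m^2$, so its closure is a torus $T^\ell$.
This torus preserves a coframe, and therefore acts freely.
If $\ell=1$, the forms $k^\flat$ and $m$ descend to a coframe on the quotient surface, which must be $T^2$.
If $\ell=2$, then $M$ is a principal $T^2$ bundle over a circle, so $M=T^3$.
If $\ell=3$, again $M=T^3$.

Conversely, take a circle bundle over a torus with coordinates $(x,y)$, and a connection form $\eta$ of constant curvature.
Let $\dd s^2=\dd x^2+2\,\dd y\,\eta$ and $S=0$.
Locally this is the supersymmetric configuration (3.19) of \cite{ABRHST} with $f=1$, and $k$ is along the fibre.
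The Killing spinor is fixed by $K=k$ up to a sign, so it is global for a suitable spin structure.

\textit{The case of a torus boundary.}
The metric is real, so ${\rm Re}\,k$ and ${\rm Im}\,k$ are separately Killing.
By \eqref{kbdy}, two real combinations of them restrict to $\partial_x$ and $\partial_y$ on $\partial M$.
They are tangent to the boundary, and hence generate isometries of $M$.
An isometry which fixes $\partial M$ pointwise also fixes the inward normal, so it is the identity.
The two flows therefore commute and have period $2\pi$.
We obtain a $T^2$ action which is free near $\partial M$.

The rest is the standard analysis of cohomogeneity-one actions \cite{Mostert}.
The stabilizer of an interior point acts trivially along the orbit.
It thus acts faithfully on the normal space, and preserves its orientation.
There is no fixed point, since $T^2$ does not embed in $SO(3)$.
A two-dimensional orbit has trivial stabilizer, and a one-dimensional orbit has stabilizer $SO(2)$.
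By the slice theorem, $M/T^2$ is a compact connected one-manifold whose boundary points are $\partial M$ and the circle orbits.
It is therefore an interval with exactly one circle orbit, and $M$ is a solid torus.

\section{Proof of \eqref{farey}}\label{appE}

Let $r$ be the distance from the core, with orientation $\dd r\,\dd x\,\dd y$. Introduce
\begin{align}
\theta=ax-by,\qquad \varphi=-cx+d\,y,\qquad \tau'=\frac{a\tau+b}{c\tau+d}.
\end{align}
Then $\partial_\theta=d\,\partial_x+c\,\partial_y$ vanishes on the core, $\dd\theta\,\dd\varphi=\dd x\,\dd y$, and
$k=(c\tau+d)(\partial_\varphi-\tau'\partial_\theta)$.
We choose
\begin{align}
\eta=\beta(r)\,\dd y+\big(1-\beta(r)\big)\frac{\dd\varphi}{c\tau+d},
\end{align}
with $\beta=1$ near the boundary and $\beta=0$ near the core.
This satisfies \eqref{eta}.

In the invariant gauge $\mc L_kA=0$, so $Q^2A=0$ gives $\dd_Au=0$.
With $A_r=0$, it follows that $u$ is constant.
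The potential $A'$ in the smooth gauge is related to $A$ by the gauge transformation $e^{n\theta}$.
Its Wess-Zumino term vanishes, so
$\CS(A)=\CS(A')-\dd\big(\dd\theta\,P(n,A)\big)$ away from the core.
The CS functional in the invariant boundary gauge is therefore
\begin{align}
I_{\CS}[A]=\int_M\CS(A')-\int_{\partial M}\dd\theta\,P(n,A)
=\lim_{r_0\to0}\Big(\int_{r>r_0}\CS(A)-\int_{r=r_0}\dd\theta\,P(n,A)\Big).
\label{CSdef}
\end{align}

Now use the configuration itself as the background, and evaluate \eqref{main} on it.
This gives $L_0=L_*-\dd(\eta J_1)$.
For $B=A+\eta\sigma$ we have $\CS(B)=\CS(A)+L_*+\dd\big(\eta P(\sigma,A)\big)$. Hence
\begin{align}
I=I_{\CS}[B]-\int_{\partial M}\dd y\,\big(J_1+P(\sigma,A)\big).
\label{E1}
\end{align}
Write $B=B_\theta(r)\dd\theta+B_\varphi(r)\dd\varphi$.
The condition $\iota_kB=u$ reads $B_\varphi=\tau'B_\theta+u'$, where $u'=u/(c\tau+d)$.
The cubic term of $\CS(B)$ vanishes because $B_r=0$, and
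\begin{align}
\CS(B)=P(u',\partial_rB_\theta)\,\dd r\,\dd\theta\,\dd\varphi .
\end{align}
At the core $B_\theta=n$.
At the boundary $B_\theta=d\,B_x+cB_y=(c\tau+d)A_x+cu$.
Inserting these values in \eqref{CSdef}, we find
\begin{align}
I_{\CS}[B]=4\pi^2\Big[P\big(u',(c\tau+d)A_x+cu-n\big)-P(n,\tau'n+u')\Big].
\end{align}
Together with \eqref{E1}, this is \eqref{farey}, with
\begin{align}
I_\partial=4\pi^2P(u,A_x)-\int_{\partial M}\dd y\,\big(J_1+P(\sigma,A)\big).
\end{align}
A different choice of $(a,b)$ shifts $I$ by an integer multiple of $4\pi^2P(n,n)$, which is the usual ambiguity of a CS action.

\end{document}
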